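\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega_\sigma}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of the $C^{\sigma+\alpha}$ estimate]{A short proof of the $C^{\sigma+\alpha}$ estimate for concave, non-local parabolic equations with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the Evans--Krylov type estimate of Chang-Lara and D\'avila for concave, non-local parabolic equations with smooth, non-symmetric kernels. The constants are uniform in the order $\sigma\in[1,2)$. A maximum principle shows that viscosity solutions are semiconcave, and the weak Harnack inequality then gives a linear recursive inequality for one monotone quantity. No regularized equation, $L^2$ theory or blow-up argument is needed.
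\end{abstract}

\maketitle

\section{Introduction}

This note concerns the interior regularity of viscosity solutions to
\begin{equation}\label{eq}
u_t-\inf_{L\in\cL}Lu=0\quad\text{in }B_1\times(-1,0],
\end{equation}
where the operators in $\cL$ have order $\s\in[1,2)$ and the form
\begin{align*}
Lu(x)&=\int\delta u(x;y)K(y)\,d\mu(y)+b\cdot Du(x),\qquad d\mu(y)=\frac{2-\s}{|y|^{n+\s}}\,dy,\\
\delta u(x;y)&=u(x+y)-u(x)-Du(x)\cdot y\,\chi_{B_1}(y).
\end{align*}
The function $K$ need not be even, so a drift may persist at every scale.

For second order equations, the $C^{2,\alpha}$ estimate is due to L.~Evans \cite{E} and N.~Krylov \cite{K}. L.~Caffarelli and L.~Silvestre proved the non-local elliptic version in \cite{CS2}, and adapted their argument to the second order case in \cite{CS3}. H.~Chang-Lara and G.~D\'avila \cite{CD} extended it to \eqref{eq}; see also \cite{KL} for symmetric kernels. These non-local proofs have three stages. The solution is approximated by classical solutions of regularized problems. An estimate of order $\s$ is derived from $L^2$ theory. Finally, the oscillation is reduced by a contradiction argument that combines the two halves of the Harnack inequality.

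J.~Serra \cite{S} replaced the second stage by a blow-up argument and moved the third into a Liouville theorem; see also the book \cite{FR}. This covers rough kernels, which we do not consider. Parabolic results for rough kernels were obtained by H.~Chang-Lara and D.~Kriventsov \cite{CK} and by H.~Dong and H.~Zhang \cite{DZ}. The estimates in \cite{S,CK,DZ} are a priori, and reach viscosity solutions by approximation.

We prove the following theorem, whose notation is explained in Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $\s\in[1,2)$, $\cL\subset\cL_2^\s(\lambda,\Lambda,\beta)$ and $\rho\in[0,1)$. Every viscosity solution of \eqref{eq} satisfies
\begin{multline*}
\|u\|_{C^{\s+\alpha}(B_{1/2}\times(-1/2,0])}+\|(-\Delta)^{\s/2}u\|_{C^{\alpha}(B_{1/2}\times(-1/2,0])}\\
\le C\Big(\|u\|_{L^1((-1,0]\mapsto L^1(\w))}+[u\chi_{B_\rho^c}]_{C^{0,1}((-1,0]\mapsto L^1(\w))}\Big).
\end{multline*}
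Here $\alpha\in(0,1)$ depends only on $n,\lambda,\Lambda,\beta$, and $C$ only on these and $\rho$.
\end{theorem}

The case $\rho=0$, where $B_\rho^c=\R^n$, contains the estimate proved at the end of \cite{CD}. The introduction of \cite{CD} announces it with $\rho=1$, and with the whole interval $(-1,0]$ on the left. Each of these two changes makes the statement false, as Remarks~\ref{rem1} and~\ref{rem2} show.

The proof rests on two observations. The first is that the mass of the kernel outside a small ball acts as a large damping term on second differences. This gives semiconcavity by one comparison with an explicit function. The constant degenerates as $\s\to2$, but we only need it to be finite in order to evaluate the equation pointwise.

The second is to measure oscillation through
\[
\Psi(r)=\sup_{X,Y\in Q_r}\int\max\big(\delta u(X;y),\delta u(Y;y)\big)\,d\mu(y),
\]
where $Q_r$ is a parabolic cylinder. At a nearly optimal pair $X,Y$, the integral is the sum of the values of two sub solutions. The weak Harnack inequality provides a point where both are almost maximal. Up to tails and lower order terms, it follows that the oscillation of $\delta u$ in $L^1(\mu)$ over $Q_{8r}$ is at most $C(\Psi(8r)-\Psi(r))$. This is an inequality of hole-filling type, and it gives H\"older decay. The uniform estimate of order $\s$ then follows by the usual interpolation.

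Several ingredients are borrowed. From \cite{CS2,CS3,CD} come the sub solutions $\int_A\delta u\,d\mu$, the pairing of $A$ with its complement, the comparison of positive and negative parts through the equation, and the transfer of derivatives to the kernel. Adding up weak Harnack inequalities for several sub solutions is the classical route to the Evans--Krylov theorem \cite[Section 17.4]{GT}. The damping mechanism is close to the nonlinear maximum principle of P.~Constantin and V.~Vicol \cite{CV}. One-sided bounds on second derivatives for non-local Bellman equations were obtained by the Bernstein technique in \cite{RTW}. To our knowledge, the use of $\Psi$, and of semiconcavity in place of regularization, is new.

Section~\ref{prelim} fixes the notation and states the results of Krylov--Safonov type that we take from \cite{CDH}. No result of \cite{CD} is used. Section~\ref{increments} derives equations for the increments of $u$. Section~\ref{semi} proves semiconcavity, and Section~\ref{further} proves the decay of oscillation and Theorem~\ref{main}.

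\section{Preliminaries and Viscosity Solutions}\label{prelim}

For $X=(x,t)$ we write $C_{r,\tau}(X)=B_r(x)\times(t-\tau,t]$ and $Q_r(X)=C_{r,r^\s}(X)$, omitting $X$ when it is the origin. H\"older norms refer to the distance $|x-x'|+|t-t'|^{1/\s}$. If $m$ is the integer with $0<\s+\alpha-m\le1$, we set
\[
\|u\|_{C^{\s+\alpha}}=\|u\|_{L^\infty}+\|u_t\|_{C^{0,\alpha}}+\|D^mu\|_{C^{0,\s+\alpha-m}}.
\]
The weight is $\w(y)=\min(1,|y|^{-n-\s})$, and $[v]_{C^{0,1}(I\mapsto L^1(\w))}$ is the Lipschitz constant of $t\mapsto v(\cdot,t)\in L^1(\w)$ on $I$.

The class $\cL_2^\s(\lambda,\Lambda,\beta)$ consists of the operators with
\begin{gather*}
0<\lambda\le K\le\Lambda,\qquad |DK(y)|\le\Lambda|y|^{-1},\qquad|D^2K(y)|\le\Lambda|y|^{-2},\\
\sup_{0<r<1}\Big|b+\int_{B_1\setminus B_r}yK\,d\mu\Big|\le\beta.
\end{gather*}
Letting $r\to1$ gives $|b|\le\beta$, and hence
\begin{equation}\label{drift}
\Big|b-\int_{B_1\setminus B_r}yK\,d\mu\Big|\le3\beta\qquad\text{for }0<r<1.
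\end{equation}
We fix $\cL$ and put $\cM^+=\sup_{L\in\cL}L$ and $\cM^-=\inf_{L\in\cL}L$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\beta$. Unless stated otherwise, $c$ and $C$ are universal. Note that $\int\min(1,|y|^2)\,d\mu\le C$.

\subsection{Viscosity solutions}

We follow \cite[Section 2]{CDH}. Test functions are $C^{1,1}$ in $x$ and $C^1$ in $t$ in a small cylinder $C_{r,\tau}(X)$, and touch at $X$ from one side in $\R^n\times(t-\tau,t]$. Sub solutions are upper semicontinuous and super solutions are lower semicontinuous, both in the domain and as functions of time with values in $L^1(\w)$. We use three basic facts; see \cite[Sections 2 and 3]{CDH}.

\begin{property}\label{basic}
Let $f$ be a constant.
\begin{enumerate}
\item[(a)] The inequality $w_t-\cM^+w\le f$ is preserved by uniform limits and by bounded decreasing limits.
\item[(b)] If $w_t-\cM^+w\le f$ in a cylinder where $e$ vanishes, then $w-e$ satisfies the same inequality with right-hand side $f+\cM^+e$.
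\item[(c)] Let $u$ solve \eqref{eq} and let $\varphi$ be $C^{1,1}_xC^1_t$ in $C_{r,\tau}(X)$. Suppose that $u-\varphi$ attains its maximum over this cylinder at $X$. Then the integrals defining $Lu(X)$, with $D\varphi(X)$ in place of $Du(X)$, converge absolutely and $\varphi_t(X)\le\cM^-u(X)$. At a minimum the same holds with the inequality reversed.
\end{enumerate}
\end{property}

\subsection{Previous Results}

The next three statements are special cases of results in \cite{CDH}, which require neither concavity nor smooth kernels. In them $f\ge0$ is a constant, and $\mathcal C'\subset\mathcal C=B\times I\subset C_{1,1}$ are cylinders with $\mathcal C'$ at positive distance from the side and the bottom of $\mathcal C$. The constants $C$ in the last two statements also depend on these cylinders.

\begin{theorem}[Point Estimate, {\cite[Theorem 5.1]{CDH}}]\label{PE}
Let $r\le1/4$. Suppose that $v\ge0$ in $\R^n\times(-(4r)^\s,0]$ and $v_t-\cM^-v\ge-f$ in $Q_{4r}$. Then
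\[
v\le C\Big(\inf_{Q_r}v+r^\s f\Big)
\]
on at least two thirds, in measure, of the cylinder $Q_{2r}(0,-(2r)^\s)$.
\end{theorem}

\begin{lemma}[Oscillation Lemma, {\cite[Corollary 6.2]{CDH}}]\label{OL}
If $v_t-\cM^+v\le0$ in $\mathcal C$, then $\sup_{\mathcal C'}v\le C\|v^+\|_{L^1(I\mapsto L^1(\w))}$.
\end{lemma}

\begin{theorem}[H\"older regularity, {\cite[Section 7]{CDH}}]\label{holder}
There is a universal $\gamma\in(0,1)$ such that, if $v_t-\cM^+v\le f$ and $v_t-\cM^-v\ge-f$ in $\mathcal C$, then
\[
\|v\|_{C^\gamma(\mathcal C')}\le C\Big(\sup_{t\in I}\|v(t)\|_{L^1(\w)}+f\Big).
\]
\end{theorem}

\section{Equations for the increments by concavity and translation invariance}\label{increments}

From now on $u$ solves \eqref{eq}, and the sum of the two norms on the right in Theorem~\ref{main} is at most one. Increasing $\rho$ decreases that sum, so we assume $\rho\ge15/16$. The material of this section is standard. We include it in order to work with viscosity solutions throughout.

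\begin{lemma}\label{avg}
Given finitely many $a_i>0$ and $E_i\in\R^{n+1}$, the function
\[
W=\sum_ia_i\big(u(\cdot+E_i)-u\big)
\]
satisfies $W_t-\cM^+W\le0$ in any cylinder which lies in $C_{1,1}$ together with its translates by the $E_i$. If there is only one term, so does $-W$.
\end{lemma}

\begin{proof}
We may assume $\sum a_i=1$. Let $\varphi$ touch $W$ from above at $X_*$, and strictly so in the closure of a small cylinder $C_{2r,r}(X_*)$. Let $X$ and $X_i$ maximize, over this closure,
\[
\sum_ia_i\big(u(X_i+E_i)-j|X_i-X|^2\big)-u(X)-\varphi(X).
\]
All these points tend to $X_*$ as $j\to\infty$. Write $(p_i,q_i)=2j(X_i-X)$. Varying one point at a time, we see that $u$ is touched from above at $X_i+E_i$ with space-time gradient $(p_i,q_i)$. It is touched from below at $X$ with space-time gradient $\sum a_i(p_i,q_i)-(D\varphi,\varphi_t)(X)$. Property~\ref{basic}(c) gives
\[
\varphi_t(X)\le\sum_ia_i\,\cM^-u(X_i+E_i)-\cM^-u(X)\le\cM^+W_j(X),
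\]
where $W_j=\sum a_iu(\cdot+X_i-X+E_i)-u$ is assigned the gradient $D\varphi(X)$. Moving all the points by $(y,0)$ shows that $\delta W_j(X;y)\le\delta\varphi(X;y)$ for $|y|<r$. For $|y|\ge r$ we use that $W_j(X)\to\varphi(X_*)$ and that $W_j(\cdot,t)\to W(\cdot,t_*)\le\varphi(\cdot,t_*)$ in $L^1(\w)$. In the limit, $\varphi_t(X_*)\le\cM^+\varphi(X_*)$.

If there is one term, $-W$ is a translate of the function associated with $-E_1$.
\end{proof}

Given a ball $B_R(x_0)\subset B_1$, we always denote by $\zeta$ a smooth function compactly supported in it, with $0\le\zeta\le1$, $\zeta=1$ in $B_{R/2}(x_0)$ and $|D^j\zeta|\le CR^{-j}$ for $j=1,2$.

\begin{lemma}\label{cut}
Let $W$ be as above with $E_i=(h_i,0)$ and $|h_i|\le1$. For $x\in B_{R/4}(x_0)$ and $L\in\cL$,
\[
\big|L\big((1-\zeta)W\big)(x,t)\big|\le CR^{-n-4}\|u(t)\|_{L^1(\w)}\Big(\Big|\sum_ia_ih_i\Big|+\sum_ia_i|h_i|^2\Big).
\]
\end{lemma}

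\begin{proof}
Let $k(z)=(2-\s)(1-\zeta(z))K(z-x)|z-x|^{-n-\s}$. It vanishes for $|z-x|<R/4$, so $|Dk|+|D^2k|\le CR^{-n-4}\w$. The quantity to be estimated is
\[
\int W(z,t)k(z)\,dz=\int u(z,t)\sum_ia_i\big(k(z-h_i)-k(z)\big)\,dz,
\]
and Taylor's formula for $k$ gives the bound.
\end{proof}

\begin{corollary}\label{first}
With $I=(-7/8,0]$ and a constant $C$ which also depends on $\rho$,
\begin{equation}\label{norm}
\big\|(u,Du,u_t)\big\|_{C^\gamma(C_{7/8,7/8})}+\sup_{t\in I}\|u(t)\|_{L^1(\w)}+[u]_{C^{0,1}(I\mapsto L^1(\w))}\le C.
\end{equation}
\end{corollary}

\begin{proof}
Lemma~\ref{OL}, applied to $\pm u$, bounds $|u|$ in $C_{\rho,15/16}$. The normalization bounds $\|u(t)\chi_{B_\rho^c}\|_{L^1(\w)}$ for every $t$. Hence $\|u(t)\|_{L^1(\w)}\le C$ for $t>-15/16$, and Theorem~\ref{holder} gives an interior $C^\gamma$ bound for $u$.

Let $W=u(\cdot+E)-u$ with $E$ small, and let $\mathcal C'\subset\mathcal C$ be cylinders as in Section~\ref{prelim}, away from the bottom of $C_{\rho,15/16}$. We claim that
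\begin{equation}\label{step}
\|W\|_{C^\gamma(\mathcal C')}\le C\big(\|W\|_{L^\infty(\mathcal C)}+|E|\big)
\end{equation}
in two cases. The first is $E=(h,0)$ and $\mathcal C\subset C_{\rho,15/16}$. Here we cover $\mathcal C'$ by small cylinders and apply Theorem~\ref{holder} to $\zeta W$, using Lemmas~\ref{avg} and~\ref{cut} and Property~\ref{basic}(b). The second is $E=(0,-\tau)$, with $\mathcal C$ and $\mathcal C'$ both having base $B_\rho$. Here we apply Theorem~\ref{holder} to $W$ in a cylinder with base $B_1$, using $\|W(t)\|_{L^1(\w)}\le C\|W(t)\|_{L^\infty(B_\rho)}+\tau$.

We now iterate as in \cite[Lemma 5.6 and Corollary 5.7]{CC}. Recall that a bounded function on an interval, whose second differences of step $h$ are $O(|h|^a)$ with $a\ne1$, is H\"older continuous with exponent $\min(a,1)$. Fix $\gamma'\in(0,\gamma/2]$ with $1/\gamma'\notin\mathbb N$. By \eqref{step}, a bound $|W|\le C|E|^a$ with $a=j\gamma'<1$ improves to $|W|\le C|E|^{\min(a+\gamma',1)}$ in a slightly smaller cylinder. For increments in time only the time interval shrinks. After a universal number of steps we have $|W|\le C|E|$, and \eqref{step} bounds $W/|E|$ in $C^\gamma$. This controls $Du$ in $C_{7/8,7/8}$ and $u_t$ in $C_{\rho,7/8}$. The bound for $u_t$ and the normalization control the last term in \eqref{norm}.
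\end{proof}

Dividing $u$ by a constant, we assume that \eqref{norm} holds with $C=1$. The parameter $\rho$ plays no further role.

Let $\ell=1/16$. For $X\in C_{3/4,3/4}$ we regard
\[
H(X):=\delta u(X;\cdot)\big|_{B_\ell}
\]
as a function of $y\in B_\ell$, and we write $\|H(X)\|$ for its norm in $L^1(B_\ell,\mu)$. Integrals involving $H$ are taken over $B_\ell$ unless indicated. Wherever $\|H(X)\|$ is finite,
\begin{equation}\label{split}
Lu(X)=\int H(X)K\,d\mu+g_L(X),\qquad\|g_L\|_{C^\gamma(C_{3/4,3/4})}\le C.
\end{equation}
Indeed, $g_L$ is the sum of $\int_{B_\ell^c}u(x+y,t)K\,d\mu$ and a combination of $u$ and $Du$ with bounded constant coefficients. The integral is Lipschitz in $t$ by \eqref{norm}. It is Lipschitz in $x$ because the gradient of its kernel is bounded by $C\w$, apart from a jump at $|y|=\ell$, where $u(x+y,t)$ is bounded.

\begin{corollary}\label{subsol}
Let $B_R(x_0)\subset B_{3/4}$ and let $\nu\ge0$ be a finite measure on $B_\ell$. Then $w=\zeta\int H\,d\nu$ satisfies
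\[
w_t-\cM^+w\le CR^{-n-4}\int|y|^2\,d\nu\quad\text{in }B_{R/4}(x_0)\times(-3/4,0].
\]
\end{corollary}

\begin{proof}
By \eqref{norm}, $\delta u(x,t;y)$ is the uniform limit, as $s\searrow0$, of
\[
\big(u(x+y,t)-u(x,t)\big)+s^{-1}\big(u(x-sy,t)-u(x,t)\big).
\]
If $\nu$ has finite support, the integral of this expression is a function $W$ as in Lemma~\ref{cut}, with $\sum a_ih_i=0$ and $\sum a_i|h_i|^2=(1+s)\int|y|^2d\nu$. Lemmas~\ref{avg} and~\ref{cut} and Property~\ref{basic}(b) give the inequality for $\zeta W$. We conclude by Property~\ref{basic}(a), letting $s\searrow0$ and approximating a general $\nu$ by Riemann sums.
\end{proof}

\section{A one-sided estimate for $D^2u$}\label{semi}

In this section $\Gamma$ denotes finite constants that may depend on $\s$. Their size does not enter the final estimate.

\begin{lemma}\label{semiconcave}
Let $\eta(x,t)=(9/16-|x|^2)(t+3/4)$ and $p=2n+6$. For $0<|h|<\ell$,
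\[
w:=\frac{u(x+h,t)+u(x-h,t)-2u(x,t)}{|h|^2}\le\Gamma\eta^{-p}\quad\text{in }C_{3/4,3/4},
\]
with $\Gamma$ independent of $h$.
\end{lemma}

\begin{proof}
The function $\eta^pw$ is continuous and vanishes on the side and the bottom of the cylinder. We may assume that it has a positive maximum, attained at $X_0=(x_0,t_0)$. Put $d=\eta(X_0)<1$, $w_0=w(X_0)$ and $R=\kappa d^2$, with $\kappa\le1/8$ to be chosen. Since $|D\eta|\le2$, we have $B_R(x_0)\subset B_{3/4}$, and $\eta\ge d/2$ in this ball for $t$ close to $t_0$. The function
\[
\varphi=w_0\,(d/\eta)^p\,\chi_{B_R(x_0)}
\]
touches $\zeta w$ from above at $X_0$. In $B_R(x_0)$, and for $t$ close to $t_0$, it satisfies $|\varphi_t|+|D\varphi|+|D^2\varphi|\le Cw_0d^{-2}$. For every $L\in\cL$, by \eqref{drift},
\begin{align*}
L\varphi(X_0)&=\int_{B_R}\delta\varphi\,K\,d\mu+\Big(b-\int_{B_1\setminus B_R}yK\,d\mu\Big)\cdot D\varphi-w_0\int_{B_R^c}K\,d\mu\\
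&\le Cw_0d^{-2}-c(2-\s)R^{-1}w_0.
\end{align*}
We apply Corollary~\ref{subsol} with $\nu$ consisting of two point masses $|h|^{-2}$ at $\pm h$, and obtain
\[
\big(c(2-\s)\kappa^{-1}-C\big)d^{-2}w_0\le\varphi_t(X_0)-\cM^+\varphi(X_0)\le C(\kappa d^2)^{-n-4}.
\]
If $\kappa$ is a small universal multiple of $2-\s$, the first factor is at least one. Then $d^pw_0\le C\kappa^{-n-4}$.
\end{proof}

\begin{corollary}\label{pointwise}
The following hold in $C_{2/3,2/3}$.
\begin{enumerate}
\item[(a)] $\|H(X)\|\le\Gamma$ and $u_t(X)\le\cM^-u(X)$ at every point. For each $t$, we have $u_t=\cM^-u$ for almost every $x$.
\item[(b)] If $Q_R(X_0)\subset C_{2/3,2/3}$ and $A\subset B_\ell$ is a Borel set, then $w_A:=\zeta\int_AH\,d\mu$ is bounded, upper semicontinuous, and satisfies
\[
(w_A)_t-\cM^+w_A\le CR^{-n-4}\quad\text{in }Q_{R/4}(X_0).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{semiconcave} gives $D^2u\le\Gamma$, in the sense of distributions, in $B_{2/3+\ell}$ for $t>-2/3$. Hence $H(X)\le\Gamma|y|^2$ for $X\in C_{2/3,2/3}$, and a paraboloid $P$ touches $u(\cdot,t)$ from above at $x$. Since $u_t$ is continuous, for each $\e>0$ the function $P(z)+(u_t(X)-\e)(s-t)$ touches $u(z,s)$ from above at $X$ in a small cylinder. Property~\ref{basic}(c) yields $u_t(X)\le\cM^-u(X)$. By \eqref{split},
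\[
\lambda\int H(X)^-\,d\mu\le\Lambda\int H(X)^+\,d\mu+C\le\Gamma.
\]
By Alexandrov's theorem, $u(\cdot,t)$ is also touched from below by a paraboloid at almost every $x$. At those points the same argument gives $u_t\ge\cM^-u$. This proves (a).

For (b), consider the continuous functions
\[
\zeta\int_{A\setminus B_\e}H\,d\mu+\Gamma\int_{B_\e}|y|^2\,d\mu.
\]
They satisfy the inequality by Corollary~\ref{subsol}, because $\int_{B_\ell}|y|^2d\mu\le C$. They decrease to $w_A$ as $\e\searrow0$, so Property~\ref{basic}(a) applies.
\end{proof}

\section{Further regularity}\label{further}

Fix a cylinder $Q_R(X_0)\subset C_{2/3,2/3}$, and let
\[
N=R^{-n-4}+\sup_{Q_R(X_0)}\|H\|,\qquad r_k=8^{-k}R,\qquad Q^k=Q_{r_k}(X_0).
\]
We compare the two non-increasing sequences
\[
\osc_k=\sup_{X,Y\in Q^k}\|H(X)-H(Y)\|,\qquad\Psi_k=\sup_{X,Y\in Q^k}\int\max\big(H(X),H(Y)\big)\,d\mu.
\]
The next lemma is the core of the proof.

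\begin{lemma}\label{key}
For every $k\ge2$,
\[
\osc_{k-1}\le CD_k,\qquad\text{where}\quad D_k:=\sum_{i=1}^{k-1}8^{i-k}(\Psi_i-\Psi_k)+8^{-\gamma k}N.
\]
\end{lemma}

\begin{proof}
Put $\e=8^{-\gamma k}N$. Note that $\Psi_{k-1}-\Psi_k+\e\le8D_k$.

\smallskip
\textbf{Step 1:} Two sub solutions whose suprema are controlled by $\Psi$.

Choose $X,Y\in Q^k$ with $\int\max(H(X),H(Y))\,d\mu\ge\Psi_k-\e$. Let $A=\{H(X)>H(Y)\}$ and $A'=B_\ell\setminus A$. For $i\ge1$ let $m_i$ and $m_i'$ be the suprema of $w_A$ and $w_{A'}$ over $Q^i$, where $\zeta=1$. By the definition of $\Psi_i$ and the choice of $A$,
\[
m_i+m_i'\le\Psi_i,\qquad m_k+m_k'\ge w_A(X)+w_{A'}(Y)\ge\Psi_k-\e.
\]
Both sequences are non-increasing. Therefore
\begin{equation}\label{gap}
0\le m_i-m_k\le\Psi_i-\Psi_k+\e\qquad\text{for }1\le i\le k,
\end{equation}
and the same holds for $m_i'-m_k'$.

\smallskip
\textbf{Step 2:} A point where both are almost maximal.

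For times in $(t_0-(4r_k)^\s,t_0]$ consider
\[
v=(m_{k-1}-w_A)^+=m_{k-1}-w_A+e,\qquad e=(w_A-m_{k-1})^+.
\]
The function $e$ vanishes in $B_{8r_k}(x_0)$. It is at most $m_i-m_k$ in $B_{r_i}(x_0)$, and at most $2N$ everywhere. Summing over annuli and using \eqref{gap} and $\s\ge1$, we find in $Q_{4r_k}(X_0)$ that
\[
r_k^\s\cM^+e\le C\sum_{i=1}^{k-2}8^{i-k}(m_i-m_k)+C8^{-k}N\le CD_k.
\]
Also $r_k^\s R^{-n-4}\le D_k$. Corollary~\ref{pointwise}(b) and Property~\ref{basic}(b) now give
\[
v_t-\cM^-v\ge-Cr_k^{-\s}D_k\quad\text{in }Q_{4r_k}(X_0).
\]
Moreover, $\inf_{Q^k}v=m_{k-1}-m_k\le8D_k$. By Theorem~\ref{PE}, we have $w_A\ge m_{k-1}-CD_k$ on two thirds of the cylinder $Q_{2r_k}(x_0,t_0-(2r_k)^\s)\subset Q^{k-1}$. In the same way, $w_{A'}\ge m'_{k-1}-CD_k$ on two thirds of it.

The two sets meet in positive measure. By Corollary~\ref{pointwise}(a), they share a point $Z$ with $u_t(Z)=\cM^-u(Z)$. Adding the two inequalities at $Z$,
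\begin{equation}\label{Z}
\int H(Z)\,d\mu\ge m_k+m_k'-CD_k\ge\Psi_{k-1}-CD_k.
\end{equation}

\smallskip
\textbf{Step 3:} Every value of $H$ in $Q^{k-1}$ is close to $H(Z)$.

Let $X'\in Q^{k-1}$ and $F=H(X')-H(Z)$. By \eqref{Z},
\[
\int F^+d\mu=\int\max\big(H(X'),H(Z)\big)\,d\mu-\int H(Z)\,d\mu\le CD_k.
\]
Choose $L\in\cL$ with $Lu(Z)\le u_t(Z)+\e$. We also have $Lu(X')\ge u_t(X')$. Since $u_t$ and $g_L$ are bounded in $C^\gamma$, \eqref{split} gives
\[
\Lambda\int F^+d\mu-\lambda\int F^-d\mu\ge\int FK\,d\mu\ge-Cr_k^\gamma-\e\ge-CD_k.
\]
Thus $\|F\|\le CD_k$, and the lemma follows from the triangle inequality.
\end{proof}

\begin{corollary}\label{decay}
There is a universal $\alpha\in(0,\gamma]$ such that
\[
\sup_{X,Y\in Q_r(X_0)}\|H(X)-H(Y)\|\le C(r/R)^\alpha N\qquad\text{for }0<r\le R.
\]
\end{corollary}

\begin{proof}
Let $\psi_k=\Psi_k-\int H(X_0)\,d\mu$. Then $0\le\psi_k\le2\osc_k$. Hence $\psi_1\le4N$ and, by Lemma~\ref{key},
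\[
\psi_k\le C_1\sum_{i=1}^{k-1}8^{i-k}(\psi_i-\psi_k)+C_18^{-\gamma k}N\qquad\text{for }k\ge2.
\]
Fix $\alpha\in(0,\gamma]$ so small that $C_1\sum_{j\ge1}8^{-j}(8^{\alpha j}-1)\le1/2$.

We claim that $\psi_k\le\max(32,2C_1)\,8^{-\alpha k}N$ for all $k\ge1$. This holds for $k=1$. At the first index $k$ where it failed, we would have $\psi_i\le8^{\alpha(k-i)}\psi_k$ for $i<k$. Then $\psi_k\le\psi_k/2+C_18^{-\alpha k}N$, which is a contradiction.

The claim gives $D_k\le C8^{-\alpha k}N$. By Lemma~\ref{key}, $\osc_{k-1}\le C8^{-\alpha k}N$ for $k\ge2$. Since $\osc_0\le2N$, the result follows.
\end{proof}

It remains to bound $N$ independently of $\s$.

\begin{theorem}[Classical solutions]\label{classical}
The map $H\colon C_{5/8,5/8}\to L^1(B_\ell,\mu)$ is bounded and $\alpha$-H\"older continuous, with universal bounds.
\end{theorem}

\begin{proof}
Let $d(x,t)=\min(2/3-|x|,\,t+2/3)$ and
\[
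S=\sup_{C_{2/3,2/3}}d^{\,n+4}\|H\|.
\]
By Corollary~\ref{pointwise}(a), $S$ is finite. Given $X_0$, take $R=d(X_0)/2$. Then $d\ge R$ in $Q_R(X_0)$, so $N\le(S+1)R^{-n-4}$.

Let $r=\theta R$ with $\theta\in(0,1)$, and let $\phi_r$ be a standard mollifier supported in $B_r$. The function $\delta(\phi_r*u)(X_0;\cdot)$ is an average of the functions $H(x,t_0)$ over $x\in B_r(x_0)$. It is bounded by $Cr^{-1}|y|^2$ in $B_\ell$, because $|Du|\le1$. Comparing $H(X_0)$ with this average by Corollary~\ref{decay},
\[
\|H(X_0)\|\le C\theta^\alpha(S+1)R^{-n-4}+\frac{C}{\theta R}.
\]
Hence $S\le C\theta^\alpha(S+1)+C/\theta$, and a universal choice of $\theta$ gives $S\le C$. For $X_0\in C_{5/8,5/8}$ we now have $R\ge1/48$ and $N\le C$, so Corollary~\ref{decay} gives the H\"older bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $(-\Delta)^{\s/2}u=-c_{n,\s}\int_{\R^n}\delta u\,d\mu$, where $c_{n,\s}$ is bounded for $\s\in[1,2)$. The decomposition \eqref{split} also holds for $K\equiv1$ and $b=0$. Together with Theorem~\ref{classical}, it bounds $(-\Delta)^{\s/2}u$ in $C^\alpha(C_{5/8,5/8})$. The bound for $u_t$ is in \eqref{norm}. The rest is the Schauder estimate for the fractional Laplacian, which we prove to check that it is uniform in $\s$.

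Take $\vartheta\in C_c^\infty(B_{5/8})$ equal to one in $B_{1/2}$, and let $v=\vartheta u$ for $t\in(-1/2,0]$. For $|y|<\ell$,
\[
\delta v(x;y)=\vartheta(x)\,\delta u(x;y)+u(x)\,\delta\vartheta(x;y)+\big(\vartheta(x+y)-\vartheta(x)\big)\big(u(x+y)-u(x)\big).
\]
By \eqref{norm}, the last two terms have norm at most $C|y|^2$ in $C^\alpha(\R^n)$. For $|y|\ge\ell$, the norm of $\delta v(\cdot;y)$ is at most $C$. By Theorem~\ref{classical}, $f=(-\Delta)^{\s/2}v$ is therefore bounded in $C^\alpha(\R^n)$, uniformly in $t$. So is $v_t=\vartheta u_t$.

Let $v=\sum_{j\ge0}v_j$ be a Littlewood--Paley decomposition in $x$. For $j\ge1$ we have $v_j=2^{j(n-\s)}\phi(2^j\cdot)*f$, where $\hat\phi$ is $|\xi|^{-\s}$ times a fixed bump function supported in an annulus. The functions $\phi$ have integral zero and are bounded in the Schwartz class uniformly in $\s$. Hence, for $0\le m\le3$ and $j\ge0$,
\[
|D^mv_j|\le C2^{j(m-\s-\alpha)},\qquad|\partial_tD^mv_j|\le C2^{j(m-\alpha)}.
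\]
Let $m\in\{1,2\}$ be such that $a=\s+\alpha/2-m\in(0,1]$. Between two points at parabolic distance $r$, the function $D^mv_j$ changes by at most
\[
C2^{j(m-\s-\alpha)}\min(1,2^jr)\le C2^{-j\alpha/2}r^a.
\]
Summing over $j$ gives $\|D^mv\|_{C^{0,a}}\le C$. This proves the theorem with exponent $\alpha/2$.
\end{proof}

We close with the two examples mentioned in the introduction.

\begin{remark}\label{rem1}
The estimate cannot hold up to $t=-1$. The functions $e^{-j^\s(t+1)}\cos(jx_1)$ solve the fractional heat equation, and the right-hand side in Theorem~\ref{main} is $O(j^\s)$ for them. Their $C^{\s+\alpha}$ norm on $B_{1/2}\times(-1,0]$ is at least $cj^{\s+\alpha}$.
\end{remark}

\begin{remark}\label{rem2}
For $\rho=1$ the estimate fails, even for the spatial norm at the final time. Let $n=\s=1$ and $L_0=-(-\Delta)^{1/2}$, whose kernel is $1/(\pi y^2)$. Take an odd $k\in C_c^\infty(\R\setminus\{0\})$ with $y^2|k(y)|\le1/(2\pi)$ and $k'(1)\ne0$. The two operators $v\mapsto L_0v\pm k*v$ belong to $\cL_2^1(\lambda,\Lambda,\beta)$ for suitable constants, and for this pair \eqref{eq} reads
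\[
u_t=L_0u-|k*u|.
\]

Given $\tau\in(0,1/2)$, let $g\ge0$ be smooth and even, with integral one and support in $\{1<|x|<1+\tau\}$. Let $u$ be the solution in $(-1,1)\times\R$ that vanishes for $t\le0$ and equals $t^+g$ outside $(-1,1)$. It is obtained by Picard iteration in Duhamel's formula, and is a continuous solution in both the weak and the viscosity sense. It is even by uniqueness and non-negative by comparison. Put $J=\int_0^\tau\int_\R u\,dx\,dt$.

The function $\psi=\sqrt{(1-x^2)^+}$ satisfies $L_0\psi=-1$ for $|x|<1$, and $L_0\psi=|x|(x^2-1)^{-1/2}-1$ for $|x|>1$. Testing the equation with $(\tau-t)\psi$ gives
\[
\frac{\tau^3}{6}\int g\,L_0\psi\,dx\le CJ.
\]
By concentrating $g$ near $\pm1$ we can thus arrange that $J\ge1$. For the solution $u(x,t+\tau)/J$, the two norms on the right in Theorem~\ref{main}, with $\rho=1$, are then at most one each.

Now let $\tau\to0$. By Lemma~\ref{OL}, $u/J$ stays bounded on compact subsets of $(-1,1)$ for $t\le\tau$. The probability measures $J^{-1}u\,dx\,dt$ on $\R\times(0,\tau)$ therefore concentrate at $x=\pm1$, with equal weights. Integrating the equation in time and using that $u$ is even, we obtain
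\[
\frac{u(x,\tau)}{J}\longrightarrow\frac1{2\pi}\Big(\frac1{(1-x)^2}+\frac1{(1+x)^2}\Big)-\frac12\big|k(1+x)-k(1-x)\big|
\]
in the sense of distributions on $(-1,1)$. The limit has a corner at $x=0$. Hence $u(\cdot,\tau)/J$ is unbounded in $C^{1+\alpha}(-1/2,1/2)$ for every $\alpha>0$.
\end{remark}

\end{document}
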